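\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Sht}{\mathrm{Sht}}
\newcommand{\ShtR}{\mathrm{Sht}\mathcal{R}}
\newcommand{\Hk}{\mathrm{Hk}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
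\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}

\title[Proper direct image on stacks of shtukas]{Proper direct image on stacks of shtukas commutes with all direct images on the base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} Let $G$ be a parahoric group scheme over a smooth projective curve $X$ over a finite field. For every complex coming from restricted shtukas, we show that the proper direct image from stacks of $G$-shtukas commutes with direct image along any morphism of varieties over $X^I$, and with nearby cycles over any valuation ring. This removes from a theorem of Eteve and Xue the modification of the base, the choice of a special point and the restriction on the sheaf. We also show that the modification cannot be removed before taking cohomology: nearby cycles on Drinfeld's shtukas of rank two and level $4x$ do not satisfy fusion.

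\tableofcontents

\section{Introduction}

We first describe the results for a split group and shtukas with two legs, where the new phenomena already appear. The general statements are in section \ref{s:main}.

\subsection{A simplified setting}
Let $X_0$ be a smooth projective geometrically connected curve over $\Fq$, let $X$ be its base change to $k=\overline{\mathbb F}_q$, and let $x$ be a rational point. Let $G$ be a split reductive group and $W$ a representation of $\widehat G^2$ over a finite field $\Lambda$ of characteristic $\ell\nmid q$. Write $\pp:\Sht\to X^2$ for the stack of $G$-shtukas with two legs \cite{Var,Laf}. Above $(X-x)^2$ it carries the complex
$$\cF=\cS_W\otimes\cL_{nx}.$$
Here $\cS_W$ is the Satake sheaf, and $\cL_{nx}$ is the direct image of the constant sheaf from the stack of shtukas of level $nx$.

\subsection{Nearby cycles with two legs}
Two legs can approach $(x,x)$ in many ways. They can do so one after the other, which gives the iterated nearby cycles $\Psi_1\Psi_2\cF$. They can follow the diagonal $\Delta$, which gives $\Psi\Delta^*\cF$. More generally, a specialization $t\to s$ on a modification $S$ of $X^2$, with $t$ above $(X-x)^2$, gives a complex $\Psi_{t\to s}\cF$ and a morphism
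\begin{equation}\label{e:intro}
\can:\pp_!\Psi_{t\to s}\cF\longrightarrow\Psi_{t\to s}\pp_!\cF .
\end{equation}
The map $\pp$ is rarely proper. Eteve and Xue \cite{EX} nevertheless proved that $\pp_!$ commutes with $\Psi_1\Psi_2$ on $\cF$. They obtain \eqref{e:intro} as an isomorphism for a sufficiently large modification and a particular point $s$, at which $\Psi_{t\to s}\cF=\Psi_1\Psi_2\cF$.

\subsection{Main results (easiest case)}

\begin{thm}\label{t:easy}
The morphism \eqref{e:intro} is an isomorphism for every $S$, including $S=X^2$, and for every specialization $t\to s$.
\end{thm}

One might hope to explain this by showing that $\cF$ is $\Psi$-good over $X^2$, meaning that its nearby cycles commute with base change. All the ways of approaching $(x,x)$ would then give the same complex. This is true for $n=1$ by a theorem of Salmon \cite{Sal2}, but it is false in general.

\begin{thm}\label{t:counter}
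Let $G=\GL_2$, $W=\St^*\boxtimes\St$, $\ell\ne2$ and $n\geq4$. Then $\cF$ is not $\Psi$-good over $X^2$. On the stack of restricted shtukas, $\cF$ has a direct summand $\cF_\chi$ such that $\Psi_1\Psi_2\cF_\chi$ and $\Psi\Delta^*\cF_\chi$ are not isomorphic.
\end{thm}

\subsection{Remarks}

\begin{rem}
The only property of $\cF$ needed for Theorem \ref{t:easy} is that it comes from a stack of restricted shtukas. We prove that on all such complexes $\pp_!$ behaves with respect to the base as if $\pp$ were proper.
\end{rem}

\begin{rem}
As in \cite{Xue,Sal1,Sal2,EX}, the proof rests on the ``Zorro lemma''. Those papers also need the Eichler--Shimura relations and Drinfeld's lemma, in order to know that the cohomology sheaves are constant on a product of geometric generic points. We need neither, because we create and annihilate legs along graphs of high powers of Frobenius. In particular we get a new proof of the smoothness of the cohomology sheaves \cite{Xue}.
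\end{rem}

\subsection{Structure of this paper}
Section \ref{s:main} states the main results, Theorems \ref{t:val} and \ref{t:push}. Section \ref{s:one} treats one moving leg. Section \ref{s:several} treats several moving legs when the remaining data are defined over $k$. Section \ref{s:general} removes this last condition by means of isogenies and finishes the proofs. Theorem \ref{t:counter} is proved in section \ref{s:counter}. The appendix collects what we use about universally locally acyclic (ULA) complexes.

\section{Notations and main theorems}\label{s:main}

\subsection{Reminder on shtukas and sheaves}

\subsubsection{}
We keep $X_0$, $X$ and $k$. Let $G$ be a smooth affine group scheme over $X_0$ with connected fibres. We assume it is reductive outside a finite set $R$ and parahoric at the points of $R$. Let $E/\mathbb Q_\ell$ be a finite extension containing $\sqrt q$, with ring of integers $\cO_E$, uniformizer $\varpi$ and residue field $k_E$. The coefficient ring $\Lambda$ is $k_E$, $\cO_E$ or $E$. All functors are derived. Representations of ${}^LG^I$ are taken on finite free $\Lambda$-modules.

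\subsubsection{}
The stack $\Sht_I\to X^I$ classifies legs $(x_i)_{i\in I}$, a $G$-bundle $\cE$, and an isomorphism $\phi:{}^\tau\cE\dashrightarrow\cE$ away from the graphs of the legs. Bounding the poles of $\phi$ gives closed substacks. These are separated Deligne--Mumford stacks, locally of finite type and of finite dimension \cite{Var,AH}. Since $G$ is parahoric, the bounded parts of its Beilinson--Drinfeld Grassmannians are proper \cite{Ric}.

We write $\Hk_I$ for a bounded part of the local Hecke stack. It carries the Satake sheaves $\cS_{I,W}$, which are ULA over $(X-R)^I$ and compatible with convolution and fusion \cite[Th\'eor\`emes 1.17 and 12.16]{Laf}.

\subsubsection{}
Fix a bound and a finite subscheme $N\subset X_0$. Put $D=N+r\sum x_i$ with $r$ large. The stack $\ShtR^N_I$ of restricted shtukas \cite[\S2]{GL} classifies:
\begin{itemize}
\item the legs and a $G$-torsor $\mathcal P$ on $D$;
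\item a point of the $\mathcal P$-twist of the bounded Grassmannian, which determines the restriction $\mathcal Q$ of the modified torsor to $N$;
\item an isomorphism ${}^\tau\mathcal Q\simeq\mathcal P|_N$.
\end{itemize}
It is an Artin stack of finite type. Taking $\mathcal P={}^\tau\cE|_D$ and $\mathcal Q=\cE|_N$ defines a morphism $\cR$ from the bounded part of $\Sht_I$ to $\ShtR_I^N$. It is smooth, because ${}^\tau\cE$ lifts canonically along square-zero thickenings; see \cite[\S2]{GL} and \cite[\S2.1]{EX}. Where the legs in $I$ avoid $N$ and the legs in $J$, we have
\begin{equation}\label{e:prod}
\ShtR^N_{I\cup J}=\Hk_I\times\ShtR^N_J .
\end{equation}

\begin{defi}
Let $T$ be a scheme over $X^I$. A \emph{local complex over $T$} is a complex on $\Sht_T=\Sht_I\times_{X^I}T$ of the form $\cR^*\cK$, where $\cK\in D^b_c((\ShtR_I^N)_T,\Lambda)$ for some $N$ and some bound.
\end{defi}

A local complex remains local if we enlarge $N$ or the bound, or add legs. The complexes $\cS_{I,W}\otimes\cL_N$ are local. So are the complexes studied in \cite{EX}, which are exterior products of a Satake sheaf and a complex defined over $k$.

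\subsubsection{}
For a quasi-compact open $\cU$ of a bounded part of $\Sht_I$, let $\pp_\cU$ be its projection to the base. We write $\pp_!$ for the inductive system $(\pp_{\cU!})_\cU$. Its stalks, and $R\Gamma_c$, are understood as colimits over $\cU$.

For constructible $\cF$, the complex $\pp_{\cU!}\cF$ is bounded above, uniformly in $\cU$. It can be unbounded below when $\ell$ divides the order of an automorphism group. It is still lisse in all degrees along one finite stratification of the base, as one sees by stratifying $\cU$ by quotients of schemes by finite groups.

On a noetherian base, constructible sheaves are noetherian objects. Hence an inductive system of them is zero as an ind-object if and only if its stalks have colimit zero. We call a morphism of inductive systems of complexes an isomorphism if it is one on each system of cohomology sheaves.

\subsection{Reminder on nearby cycles}
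For $g:T'\to T$ over $X^I$, base change gives $g^*\pp_!g_*=\pp_!g^*g_*\to\pp_!$. By adjunction we get
$$\can:\pp_!g_*\longrightarrow g_*\pp_! .$$
It is an isomorphism when $g$ is proper.

For a specialization $t\to s$ of geometric points of $T$ we put $\Psi_{t\to s}=i^*j_*$, where $j:t\to T_{(s)}$ and $i:s\to T_{(s)}$. This functor computes the cohomology of Milnor fibres. Replacing $t$ by $T_{(t)}$ gives Milnor tubes, that is, the nearby cycles over a general base of \cite{Org}.

An integral scheme is \emph{a.i.c.}\ (absolutely integrally closed) if it is normal and its function field is algebraically closed. Its local rings are then strictly henselian. For an a.i.c.\ valuation ring $V$, with generic point $j$ and closed point $i$, we put $\Psi_V=i^*j_*$.

\subsection{Main statements}

\begin{thm}\label{t:val}
Let $V$ be an a.i.c.\ valuation ring with fraction field $K$ and closed point $s$. Let $\Spec V\to X^I$ be any morphism. For every local complex $\cF$ over $K$, the map
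$$\can:R\Gamma_c(\Sht_s,\Psi_V\cF)\longrightarrow R\Gamma_c(\Sht_K,\cF)$$
is an isomorphism.
\end{thm}

\begin{thm}\label{t:push}
Let $g:T'\to T$ be a morphism of separated schemes of finite type over $X^I$. For every local complex $\cF$ over $T'$, the map $\can:\pp_!g_*\cF\to g_*\pp_!\cF$ is an isomorphism.
\end{thm}

\begin{cor}\label{c:main}
\begin{enumerate}
\item Let $T$ be any scheme over $X^I$ and $\cF$ a local complex which is ULA over $T$. Then all specialization maps between stalks of $\pp_!\cF$ are isomorphisms.
\item In Theorem \ref{t:val} we also have $R\Gamma(\Sht_K,\cF)\simeq R\Gamma(\Sht_s,\Psi_V\cF)$.
\item Let $\Lambda$ be finite and $T$ of finite type over $X^I$. On local complexes, $\pp_!$ commutes with $\Psi_{t\to s}$ for every specialization $t\to s$ in $T$. The same holds for Milnor tubes.
\item Let $\Lambda$ be arbitrary, $T$ of finite type over $X^I$, and $f:T\to X$ a morphism. On local complexes, $\pp_!$ commutes with the classical nearby cycles $\Psi_f$ at any closed point of $X$. Hence it commutes with all iterated nearby cycles.
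\end{enumerate}
\end{cor}

Theorem \ref{t:easy} is a special case of (3).

\begin{rem}
The colimit over $\cU$ cannot be replaced by a deep Harder--Narasimhan truncation. Take $G=\GL_2$, $X=\mathbb P^1$, $\Lambda=E$ and one leg fixed at a rational point $x$. Let $\lambda\in\mathbb P^1(K)$ be non-constant with $\Fq$-rational reduction. It defines a sublattice of colength one in the trivial local shtuka at $x$, hence a point of $\ShtR_K$. Let $\cK$ be the constant sheaf on this point, at a deep level.

By Lemma \ref{l:DM}(2), $\cR^*\cK$ is a sum of skyscraper sheaves, supported on modifications of bundles defined over $\Fq$. For each $m\geq1$, one of them sits at a subsheaf $\cO(m-1)\oplus\cO$ of $\cO(m)\oplus\cO$ which specializes to $\cO(m)\oplus\cO(-1)$. So $\can$ is not surjective on the truncation defined by the polygon of $\cO(m-1)\oplus\cO$.
\end{rem}

\subsection{Relation with the literature}

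\subsubsection{}
Statement (1) for $\cS_{I,W}\otimes\cL_N$ away from $N\cup R$ is Xue's smoothness theorem \cite{Xue}, where the Zorro argument originates. Salmon treated nearby cycles at parahoric level \cite{Sal1}. In \cite{Sal2} he treated arbitrary specializations for $\Psi$-factorizable sheaves, a class which includes the level structure $\cL_x$. Such sheaves are $\Psi$-good, so by Theorem \ref{t:counter} this hypothesis fails at deep level.

Eteve and Xue allow any level. For the exterior products mentioned above, with the degenerating legs tending to one place, they treat iterated nearby cycles \cite[Theorem 2.2]{EX} and one specialization on a suitable modification \cite[Theorem 2.3]{EX}. These commutation statements are special cases of (4) and (3), and we do not use them. For Shimura varieties, results of this kind were obtained from compactifications by Lan and Stroh \cite{LS}.

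\subsubsection{}
Using partial Frobenius morphisms to reach a lexicographic position is an idea of Genestier and Lafforgue \cite[Lemme 3.3]{GL}, also central in \cite{EX}. The density of graphs of Frobenius is used in a similar way in \cite[\S8]{Laf}. The Frattini argument in \ref{ss:surj} is Serre's \cite[\S10.6]{Ser}. The isogeny argument in \ref{ss:isog} is modelled on the product structure of Newton strata \cite{Man}, and uses truncated correspondences as in \cite{XZ}.

\subsection{Reduction to integral coefficients}
Constructible $E$-sheaves admit lattices after stratification, so the case $\Lambda=E$ follows from the case $\Lambda=\cO_E$.

We do not reduce further to $k_E$. In \cite[\S2.5]{EX} this is done by Nakayama's lemma for finitely generated modules over a Hecke algebra. Finite generation alone does not suffice for that step, as the module $\cO_E[T]/(1-\varpi T)$ shows. Our arguments apply to $\cO_E$ directly.

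\emph{From now on $\Lambda$ is $k_E$ or $\cO_E$.} When $\Lambda=k_E$, the notation $\cK/\varpi$ means $\cK$.

\section{Case of one leg}\label{s:one}

Let $C\supset k$ be an algebraically closed field. Fix legs $y\in X^J(C)$ and any $\cB\in D^b_c((\ShtR_J^N)_y,\Lambda)$. Let $U\subset X_C$ be a dense open avoiding $N$, $R$ and $y$. Using \eqref{e:prod}, put
$$\cF_{I,W}=\cR^*(\cS_{I,W}\boxtimes\cB).$$
This complex is ULA over $U^I$. We omit the legs $y$ from the notation.

Let $x\in X(k)$; we may assume $x\notin U$. Let $L$ be an algebraic closure of the function field of $X_C$, and let $\cO\subset L$ be a valuation ring over $C$ centred at $x$.

\begin{prop}\label{p:one}
Theorem \ref{t:val} holds for $V=\cO$ and $\cF=\cF_{\{1\},W}$.
\end{prop}

\subsection{Cohomology over test rings}\label{ss:test}
A \emph{test ring} is an a.i.c.\ local domain $T\supset C$. A \emph{leg} of $T$ is a point of $X(T)$ which sends the generic point of $T$ to that of $X_C$. Fix a degree $n$. For legs $x_I$ put
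$$H(T;x_I)=\varinjlim_\cU H^n(\Spec T,\ \pp_{\cU!}\,j_*\cF_{I,W}),$$
where $j$ is the inclusion of the generic point. For $\Lambda=\cO_E$, each term is defined by the derived limit over the quotients $\cO_E/\varpi^m$. We do not require $j_*\cF_{I,W}$ to be constructible.

By (U3) of the appendix, $j_*\cF_{I,W}$ equals $\cF_{I,W}$ over the preimage of $U^I$. So any homomorphism of $C$-algebras $T\to T'$ which sends the legs to legs induces a map $H(T;x_I)\to H(T';x_I)$, written $a\mapsto a|_{T'}$. The homomorphism need not be local or injective. By (U3) and base change:
\begin{equation}\label{e:local}
\text{if $j_*\cF_{I,W}$ is ULA over $T$ and $T\to T'$ is local, then } H(T;x_I)\xrightarrow{\sim}H(T';x_I).
\end{equation}
In particular, suppose there is a single leg. If it is centred at $x$, then $T$ receives a local map from $\cO$, and $H(T)\simeq H(\cO)$ by (U1). If it is centred at the generic point, then $H(T)\simeq H(L)$.

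Proposition \ref{p:one} says that $H(\cO)\to H(L)$ is bijective.

\subsection{``Zorro lemma'' along graphs of Frobenius}\label{ss:zorro}
For $I'\subset I$, consider the stack of bounded factorizations ${}^\tau\cE\dashrightarrow\cE'\dashrightarrow\cE$. Here the second arrow is a modification at the legs in $I'$, and the first is a modification at the other legs. Sending such a factorization to ${}^\tau\cE'\dashrightarrow{}^\tau\cE\dashrightarrow\cE'$ is the partial Frobenius morphism. It is a universal homeomorphism over $T$, and it replaces the legs in $I'$ by their images under Frobenius.

On both sides, forgetting the middle bundle is proper. Where all the legs involved lie in $U$, the restricted shtuka at $N$ and $y$ is unchanged. On that locus the exterior products of $\cB$ with the Satake sheaves correspond to each other, and they push forward to $\cF_{I,W}$ on both sides. Since $j_*$ commutes with proper direct image, we get isomorphisms $F_{I'}$ between the groups $H$, natural in $T$.

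This is the construction of \cite[\S\S3--4]{Laf} and \cite[\S4.1]{EX}, followed by $j_*$. As there, $F_{I'}$ is functorial in $W$ and compatible with fusion of the other legs. Using factorizations in three steps, one sees that $F_{\{i\}}F_{\{i'\}}=F_{\{i,i'\}}=F_{\{i'\}}F_{\{i\}}$.

Let $\sigma$ be the $\deg(x)$-th power of the $C$-linear Frobenius of $X_C$, and let $Q=q^{\deg x}$. Choose a uniformizer $t$ at $x$ in the function field of $X_0$. Then $\sigma x=x$ and $\sigma^*t=t^Q$. We write $t_i=t(x_i)$; a leg centred at $x$ is determined by this coordinate. Let $F_i=F_{\{i\}}^{\deg x}$, written $F$ when there is one leg.

With three legs we always use the representation $W\boxtimes W^*\boxtimes W$. Fusion, coevaluation and evaluation give creation and annihilation maps
$$\cC^\sharp:H(T;x_1)\to H(T;x_1,x_2,x_2),\qquad \cC^\flat:H(T;x_2,x_2,x_3)\to H(T;x_3).$$
Define
\begin{align*}
\alpha_e&=F_3^e\,\cC^\sharp:H(T;x_1)\to H(T;x_1,x_2,x_3)&&\text{when }x_3=\sigma^ex_2,\\
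\beta_d&=\cC^\flat F_1^d:H(T;x_1,x_2,x_3)\to H(T;x_3)&&\text{when }x_2=\sigma^dx_1.
\end{align*}
Both are natural in $T$. Each sends the term of the colimit indexed by a given open to a term indexed by an open which does not depend on $T$.

\begin{lem}\label{l:zorro}
If $x_2=\sigma^dx_1$ and $x_3=\sigma^ex_2$, then $\beta_d\alpha_e=F^{d+e}$. In particular $\beta_d\alpha_e$ is bijective.
\end{lem}
\begin{proof}
The map $F_1$ commutes with $F_3$ and $\cC^\sharp$, and $F_3$ commutes with $\cC^\flat$. Hence $\beta_d\alpha_e=F^e\cC^\flat\cC^\sharp F^d$, where creation and annihilation now take place with three equal legs. So $\cC^\flat\cC^\sharp$ is induced by the composite $W\to W\otimes W^*\otimes W\to W$, which is the identity.
\end{proof}

\subsection{Injectivity}
Let $a\in H(\cO)$ satisfy $a|_L=0$.

Apply Lemma \ref{l:chart} to the complex with three legs. We get a regular strictly henselian ring $B_0$ with parameters $u_1,u_2,u_3$, its Kummer tower $B$, and a ULA extension $\widetilde\cF$ over $B$. Write $\epsilon$ for various units and $*$ for various positive integers. Then
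$$t_1=\epsilon u_1^*,\qquad t_2=\epsilon u_1^*u_2^*,\qquad t_3=\epsilon u_1^*u_2^*u_3^*.$$
For large $e$ and $d$, the elements $t_3-t_2^{Q^e}$ and $t_2-t_1^{Q^d}$ are therefore monomials times, respectively,
$$f_e=\epsilon u_3^*-\epsilon u_1^*u_2^*\qquad\text{and}\qquad g_d=\epsilon u_2^*-\epsilon u_1^*.$$
The ring $B$ has a unique prime $\mathfrak q_3$ above $(u_3)$ and a unique prime $\mathfrak q_{23}$ above $(u_2,u_3)$. Going-up and going-down hold for $B_0\subset B$.

\emph{Step 1: creation.} Fix a large $e$ and a minimal prime $\mathfrak a$ of $f_eB$. It contains none of the $u_i$. The zero locus of $(\mathfrak a\cap B_0,u_2)$ has dimension at least one and lies in the irreducible curve $u_2=u_3=0$. By going-up, $\mathfrak a\subset\mathfrak q_{23}$.

Let $P$ be an absolute integral closure of $B/\mathfrak a$. It is a test ring on which $x_3=\sigma^ex_2$. Choose a local map $\cO\to P$ giving the leg $x_1$. Since $B\to P$ is local and $\widetilde\cF$ is ULA, there is a unique
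$$\tilde a\in\varinjlim_\cU H^n(\Spec B,\pp_{\cU!}\widetilde\cF)\quad\text{with}\quad\tilde a|_P=\alpha_e(a|_P).$$

\emph{Step 2: vanishing.} Localize $P$ at a prime above $\mathfrak q_{23}$. There $t_1$ is invertible, so the map from $\cO$ factors through $L$. Hence $\tilde a$ vanishes at $\mathfrak q_{23}$.

Choose $\cU$ such that $\tilde a$ is defined, and vanishes at $\mathfrak q_{23}$, in the term indexed by $\cU$. Then it vanishes at the generization $\mathfrak q_3$. So it vanishes on a dense open of $\Spec B/\mathfrak q_3$, namely one where $\pp_{\cU!}\widetilde\cF$ is lisse.

For different $d$, the curves $u_3=g_d=0$ in $\Spec B_0$ have no common component. We can therefore fix a large $d$ such that $\tilde a$ vanishes at every non-maximal prime containing $u_3$ and $g_d$.

\emph{Step 3: annihilation.} Choose successively:
\begin{itemize}
\item a non-maximal prime $\mathfrak c\supset\mathfrak a+(g_d)$;
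\item a minimal prime $\mathfrak b$ of $g_dB$ contained in $\mathfrak c$;
\item a non-maximal prime $\mathfrak d\supset\mathfrak b+(u_3)$.
\end{itemize}
This is possible because $B/\mathfrak a$ and $B/\mathfrak b$ are integral over noetherian local domains of dimension two. A prime containing $f_e$, $g_d$ and one of the $u_i$ is maximal. So $\mathfrak c$ and $\mathfrak b$ contain no $u_i$.

Let $S$ and $T$ be absolute integral closures of $B/\mathfrak b$ and $B/\mathfrak c$. They are test rings with three legs. Choose local maps of $B$-algebras $P\to T\leftarrow S$. On $S$ we have $x_2=\sigma^dx_1$, so we can put
$$b=\beta_d(\tilde a|_S)\in H(S;x_3).$$

Let $S'$ be the localization of $S$ at a prime above $\mathfrak d$. By Step 2, $\tilde a|_{S'}=0$, so $b|_{S'}=0$. The leg $x_3$ is centred at $x$ on both $S$ and $S'$. Hence $H(S;x_3)\to H(S';x_3)$ is bijective, and $b=0$. Lemma \ref{l:zorro} now gives
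$$0=b|_T=\beta_d\alpha_e(a|_T)=F^{d+e}(a|_T).$$
Since $\cO\to T$ is local, $a=0$.

\subsection{Surjectivity}\label{ss:surj}
Fix $\cU_0$ and put $M=H^n_c(\cU_{0,L},\cF_{\{1\},W})$, a finitely generated module. We must show that its image in $H(L)$ lies in the image of $H(\cO)$. The image of $M$ is stable under the Galois group of $L$. This group acts transitively on the valuation rings centred at $x$, so it is enough to prove the inclusion for one of them.

Let $L\subset L_2\subset L_3$ be algebraic closures of the function fields of $X_C$, $X_C^2$ and $X_C^3$, for the projections to the first factors. Let $Y_2$ and $Y_3$ be the normalizations of $X^2_C$ and $X_C^3$ in $L_2$ and $L_3$. Let $\xi$ be the generic point of $Y_3$, and let $\cF$ be the complex with three legs.

We only consider points $z\in Y_3$ whose first two legs are generic in $X_C$, and whose third leg is either generic or equal to $x$. At such points $j_*\cF$ is ULA. This is clear if the third leg is generic. Otherwise, by \eqref{e:prod}, $j_*\cF$ is near $z$ the exterior product of $\cS_{\{1,2\},W\boxtimes W^*}$ with the ULA extension for one leg.

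Given $\cU$, put $G_z=H^n_c(\cU_z,j_*\cF)$, and let $\spe_z:G_z\to G_\xi$ be the specialization map. If $x_3=\sigma^ex_2$ at $z$ and $\cU$ is large in terms of $e$, then $\alpha_e$ gives a map $\alpha_z:M\to G_z$. These maps are compatible with specialization.

\emph{Step 1: generic position.} We claim that there are $e$, $\cU$, and points $z_0,z_1$ above the generic points of the divisors $x_3=x$ and $x_3=\sigma^ex_2$, such that
\begin{equation}\label{e:incl}
\spe_{z_1}\alpha_{z_1}(M)\subset\spe_{z_0}(G_{z_0}).
\end{equation}

Apply Lemma \ref{l:model}(3) over the field $L$. It gives an integer $m$ and a test ring $B\subset L_3$ over which $j_*\cF$ is ULA. The ring $B$ is a localization, above the origin, of the integral closure of $L[t_2,w]$, where $w=t_3/t_2^m$. The legs $x_2,x_3$ are centred at $x$.

Take $e$ with $Q^e>m$. Take primes $\mathfrak a_0,\mathfrak a_1$ of $B$ above $(w)$ and $(w-t_2^{Q^e-m})$. The rings $B_{\mathfrak a_i}$ are the local rings of $Y_3$ at points $z_i$ of the required kind. The map $\spe_{z_1}\alpha_{z_1}$, followed by $G_\xi\to H(L_3)$, is the composite
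$$M\to H(B/\mathfrak a_1;x_1)\xrightarrow{\alpha_e}H(B/\mathfrak a_1;x_1,x_2,x_3)\xleftarrow{\ \sim\ }H(B;x_1,x_2,x_3)\to H(L_3;x_1,x_2,x_3).$$
The last arrow factors through $H(B_{\mathfrak a_0};x_1,x_2,x_3)$. This proves \eqref{e:incl} in the colimit over $\cU$. Since $M$ is finitely generated, it holds for some $\cU$, which we fix.

\emph{Step 2: passage to a graph of Frobenius.} Let $\Gamma=\mathrm{Aut}(Y_3/Y_2\times X)$, and let $\overline\Gamma$ be its image in $\mathrm{Aut}(G_\xi)$. This is a compact $\ell$-adic Lie group, so its Frattini subgroup $\Phi$ is open \cite[\S10.6]{Ser}. A closed subgroup of $\overline\Gamma$ which surjects onto $\overline\Gamma/\Phi$ is all of $\overline\Gamma$.

The sheaf $R^n\pp_{\cU!}\cF$ is lisse on a dense open of $Y_2\times X$. The group $\overline\Gamma/\Phi$ defines a connected finite \'etale cover of this open. Its generic fibre over $Y_2$ is geometrically irreducible, because $L_2$ is algebraically closed. So its fibres over a dense open $Y_2^\circ\subset Y_2$ are non-empty and geometrically irreducible.

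Along the closure of $z_0$, the $G_z$ are the stalks of a constructible sheaf on $U^2$. We shrink $Y_2^\circ$ so that this sheaf is lisse on it. The graphs $x_2=\sigma^dx_1$ are distinct irreducible curves in $X_C^2$. So for some $d$, the open $Y_2^\circ$ contains a point $\theta$ above the generic point of such a graph.

Let $z_i'$ be a specialization of $z_i$ above $\theta$. By going-down, $z'_i$ lies in the closure of a generic point $\xi_i$ of the fibre of $Y_3$ above $\theta$. The group $\Gamma$ acts transitively on these generic points. By the irreducibility above, the stabilizer of $\xi_1$ surjects onto $\overline\Gamma/\Phi$, hence onto $\overline\Gamma$.

So there is $\gamma\in\Gamma$ which acts trivially on $G_\xi$ and satisfies $\gamma\xi_1=\xi_0$. Replacing $z_1,z_1'$ by $\gamma z_1,\gamma z_1'$ does not change the left side of \eqref{e:incl}. We may thus assume $\xi_1=\xi_0$. We have $G_{\xi_0}\simeq G_\xi$ and $G_{z_0'}\simeq G_{z_0}$, so \eqref{e:incl} gives
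\begin{equation}\label{e:incl2}
\mathrm{Im}\big(M\xrightarrow{\alpha_{z_1'}}G_{z_1'}\to G_{\xi_0}\big)\subset\mathrm{Im}\big(G_{z_0'}\to G_{\xi_0}\big).
\end{equation}

\emph{Step 3: annihilation.} Let $V_i$ be the local ring at $z_i'$ of the closure of $\xi_0$. These are two test rings with the same fraction field $K$, and $x_2=\sigma^dx_1$ on both.

Let $L'\subset V_1$ be the algebraic closure of $C(t_3)$ in $K$. It maps isomorphically onto the residue field of $V_1$, which is $L$. This isomorphism takes $x_3$ to $\sigma^{d+e}x_1$. It therefore identifies $H(K;x_3)=H(L';x_3)$ with $H(L;\sigma^{d+e}x_1)$.

Apply $\beta_d$ to \eqref{e:incl2}. By Lemma \ref{l:zorro} over the residue field of $V_1$, the left side becomes the image of $F^{d+e}M$. The right side lands in the image of $H(V_0;x_3)\simeq H(V_0\cap L';x_3)$. The ring $V_0\cap L'$ corresponds to a valuation ring $\cO'\subset L$ centred at $x$.

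Since $F^{d+e}$ is an isomorphism natural in the test ring, the image of $M$ lies in the image of $H(\cO';x_1)$. This proves Proposition \ref{p:one}. \qed

\section{Case of several legs}\label{s:several}

We keep the notation $\cF_{I,W}$. Now $C=k$, $I=\{1,\dots,r\}$ and $W=W_1\boxtimes\dots\boxtimes W_r$.

\begin{prop}\label{p:several}
Theorem \ref{t:val} holds for $\cF_{I,W}$ and every $\Spec V\to X^I$ whose generic point maps to $U^I$.
\end{prop}

\begin{proof}
Let $L_I$ be an algebraic closure of the function field of $X^I$. By Lemma \ref{l:model}(2), there is an alteration of $X^I$ such that $j_*\cF_{I,W}$ is ULA over its normalization $Z$ in $L_I$.

Let $G_z$ be the stalk at $z\in Z$ of $\pp_!j_*\cF_{I,W}$ in degree $n$, and let $\xi$ be the generic point of $Z$. Call $z$ \emph{good} if $G_z\to G_\xi$ is bijective. Every $\Spec V\to X^I$ lifts to $Z$, so by (U1) it is enough to show that all points are good.

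\emph{Step 1: lexicographic valuations.} Let $c_1,\dots,c_r\in X(k)$. Let $t_i$ be a uniformizer at $c_i$ as in \ref{ss:zorro}, evaluated on the $i$-th leg. Let $V_{\rm lex}\subset L_I$ be a valuation ring centred at $(c_i)$ with $0<v(t_1)\ll\dots\ll v(t_r)$. We claim that $H(V_{\rm lex})\to H(L_I)$ is bijective.

This map is a composite of $r$ specialization maps. The $i$-th comes from a valuation ring of rank one, along which the $i$-th leg tends to $c_i$ over the constant field $\overline{k(t_1,\dots,t_{i-1})}$. By \eqref{e:prod} and the K\"unneth formula in (U1), nearby cycles for this ring commute with exterior product by the Satake sheaves of the legs $1,\dots,i-1$.

By descending induction on $i$, the complex on the generic fibre of the $i$-th ring is thus the exterior product of the Satake sheaves of the legs $1,\dots,i$ with a complex for the constant legs. Proposition \ref{p:one} applies at each step, and the claim follows.

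\emph{Step 2: closed points.} Let $z$ be a closed point above $(c_i)$. Choose a valuation ring $V'\subset L_I$ of rank one centred at $z$, for example a suitable extension of a divisorial valuation. We must show that $H(V';x_I)\to H(L_I;x_I)$ is bijective.

By Lemma \ref{l:model}(3), $j_*\cF_{I,W}$ is ULA over a test ring $B_m$ dominated by $V_{\rm lex}$. This ring is an absolute integral closure of the henselization at the origin of
$$k[t_1,\ t_2/t_1^m,\ \dots,\ t_r/t_{r-1}^m].$$
By Step 1 and \eqref{e:local}, $H(B_m)\to H(L_I)$ is bijective.

The partial Frobenius isomorphisms allow us to replace each leg of $V'$ by its image under any power of Frobenius fixing $c_i$. As $V'$ has rank one, we can arrange in this way that $v'(t_{i+1})>m\,v'(t_i)$ for all $i$. There is then an injective local map $B_m\to V'$ compatible with the new legs. By \eqref{e:local}, $z$ is good.

\emph{Step 3: all points.} Let $z\in Z$. For each closed specialization $z_0$ of $z$, the composite $G_{z_0}\to G_z\to G_\xi$ is bijective. So $G_z\to G_\xi$ is surjective.

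An element of $G_z$ comes from some $\pp_{\cU!}j_*\cF_{I,W}$. This complex is lisse on a dense open of the closure of $z$. The element therefore comes from $G_{z_0}$ for some closed point $z_0$. Hence $G_z\to G_\xi$ is injective.
\end{proof}

\section{General case}\label{s:general}

\subsection{Preparations}
Let $V$ and $\cF$ be as in Theorem \ref{t:val}. Choose a finite set $\Sigma$ of closed points of $X_0$ containing $R$, the level and the constant legs. From now on $I$ denotes the set of non-constant legs. We regard $\cF$ as a local complex of level $m\Sigma$, with legs $I$ and one fixed leg at each point of $\Sigma(k)$.

Let $\cZ_m$ be the $k$-stack of restricted shtukas of level $m\Sigma$ with only the fixed legs. By \eqref{e:prod}, $\cF$ comes from $\Hk_{I,K}\times_K\cZ_{m,K}$.

The stack $\Hk_{I,K}$ has finitely many points, and their stabilizers are connected. For each point, some $\cS_{I,W}$ with $W=\boxtimes W_i$ has a direct summand over $K$ which is supported on the closure of the point and is a shift of $\Lambda$ at the point. Indeed, one induces Weyl modules from $\widehat G$ to ${}^LG$, and uses the trivial representation for repeated legs.

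By induction on the support, it is thus enough to treat $\cR^*(\cS_{I,W}\boxtimes\cA)$ with $\cA\in D^b_c(\cZ_{m,K},\Lambda)$. Let $\delta(\cA)$ be the cone of $\can$ for this complex. The exact functor $\delta$ has two properties:
\begin{enumerate}
\item[(a)] $\delta(\cA)=0$ if $\cA$ is defined over $k$, by Proposition \ref{p:several};
\item[(b)] $\delta(D^{\le0})\subset D^{\le c}$, for a constant $c$ depending only on $W$ and the bound.
\end{enumerate}
In general $\cZ_m$ has infinitely many $k$-points, so (a) is not enough. We will use isogenies to move $\cA$ to finitely many of them.

\subsection{Isogenies}\label{ss:isog}
Choose a uniformizer $z$ at each point of $\Sigma$. By Weil restriction, the completion of $G$ along $\Sigma$ gives a smooth group scheme $\mathcal H$ over $\Fq[[z]]$ with reductive generic fibre. Let $L\mathcal H$ be its loop group, $L^0$ its positive loop group, and $L^m$ the congruence subgroups.

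Trivializing $\cE$ along $\Sigma$ turns $\phi$ into an element $g$ of a bounded closed subscheme $\Omega\subset L\mathcal H$. The geometric points of $\cZ_m$ are the cosets $L^mg$, modulo the twisted conjugation $g\mapsto h^{-1}g\,\tau(h)$ by $h\in L^0$. The next lemma is well known; compare \cite{HV}.

\begin{lem}\label{l:DM}
Let $\kappa\supset k$ be algebraically closed and $b\in L\mathcal H(\kappa)$.
\begin{enumerate}
\item The element $b$ is twisted conjugate under $L\mathcal H(\kappa)$ to an element of $L\mathcal H(k)$.
\item For $m$ large, every element of $L^mb$ over any algebraically closed extension of $\kappa$ is twisted conjugate to $b$ under $L^0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By the Dieudonn\'e--Manin classification \cite[Appendix B]{Lau}, base change from $k$ to $\kappa$ is an equivalence on isocrystals. So the tensor functor defined by $b$ descends to $k$. Its underlying torsor over $k((z))$ is trivial, by the theorem of Steinberg and Borel--Springer.

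(2) Let $\mathfrak h$ be the Lie algebra of $\mathcal H$ over $\kappa[[z]]$, and let $\varphi=\mathrm{Ad}(b)\tau$. On each isoclinic summand of $\mathfrak h[1/z]$, the image of a suitable lattice under $1-\varphi$ contains that lattice. This follows from a geometric series if the slope is not zero, and from Lang's theorem if it is zero. So $(1-\varphi)\mathfrak h\supset z^c\mathfrak h$ for some $c$. The same $c$ works over algebraically closed extensions of $\kappa$.

Embed $\mathcal H$ in a general linear group. Let $u\in L^m$, and write $u\equiv1+(1-\varphi)Y\bmod z^{m+1}$ with $Y\in z^{m-c}\mathfrak h$. By smoothness there is $h\in L^{m-c}$ with $h\equiv1+Y\bmod z^{2(m-c)}$. For $m$ large in terms of $b$ and $c$,
$$h^{-1}ub\,\tau(h)\,b^{-1}\equiv1-Y+(1-\varphi)Y+\varphi Y=1\mod z^{m+1}.$$
We iterate this step. The product of the elements $h$ converges.
\end{proof}

\begin{lem}\label{l:finite}
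There are $b_1,\dots,b_r\in L\mathcal H(k)$ and a bound $\nu$ with the following property. For every geometric point $g$ of $\Omega$, there is $h$ bounded by $\nu$ such that $h^{-1}g\,\tau(h)$ is one of the $b_i$.
\end{lem}
\begin{proof}
Fix $b\in L\mathcal H(k)$ and a bound $\nu$. Consider the set of $g$ such that $h^{-1}g\tau(h)=b$ for some $h$ bounded by $\nu$. By Lemma \ref{l:DM}(2), we may replace the equality by $h^{-1}g\tau(h)\in L^mb$. This condition involves only finitely many coefficients of $g$ and $h$, so the set is constructible.

By Lemma \ref{l:DM}(1), these sets cover $\Omega$. Finitely many suffice, since the constructible topology is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:val}]
Let $\mathrm{Isog}$ be the stack over $V$ of bounded shtukas $\cE$ together with a modification $\cE'$ of $\cE$ along $\Sigma$, bounded by $\nu$. Then $\cE'$ is a shtuka with the same legs and a larger bound. The projections $h_1,h_2$ to $\cE$ and $\cE'$ are both proper. So for any complex $\cM$ on $\mathrm{Isog}_K$, the maps $\can$ for $h_{1!}\cM$ and $h_{2!}\cM$ have isomorphic cones. Over $K$ the legs in $I$ avoid $\Sigma$, so $h_1^*\cS_{I,W}=h_2^*\cS_{I,W}$.

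Write $\cZ'_\bullet$ for the stacks of restricted shtukas with the larger bound. Take $m_0$ large enough for Lemma \ref{l:DM}(2) to hold for all the $b_i$.

Bounded modifications of a bundle along $\Sigma$ depend only on its restriction to a finite neighbourhood of $\Sigma$. So over $K$, for large $m$ and $m'$, the maps $h_1$ and $h_2$ are the pullbacks of proper representable maps
$$\cI_m\to\cZ_m,\qquad\cI'_{m'}\to\cZ'_{m'}.$$
The two Frobenius elements are related by $g'=h^{-1}g\tau(h)$ with $h$ bounded. Knowing one side to high precision therefore determines the other to any given precision. For $m'\gg m\gg m_0$ we get maps
$$\cI'_{m'}\longrightarrow\cI_m\longrightarrow\cZ'_{m_0}$$
compatible with the maps from $\mathrm{Isog}_K$. Their composite is the natural projection.

Let $P$ be the disjoint union of the preimages in $\cI_m$ of the locally closed points $b_i$ of $\cZ'_{m_0}$. By Lemma \ref{l:finite}, the map $\pi:P\to\cZ_m$ is surjective.

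We claim that $\delta(\pi_!\cM)=0$ for every $\cM\in D^b_c(P_K,\Lambda)$. Extend $\cM$ by zero to $\cI_m$, pull it back to $\cI'_{m'}$, and push it forward to a complex $\cA'$ on $\cZ'_{m',K}$. By the first paragraph and base change, $\delta(\pi_!\cM)\simeq\delta(\cA')$.

By the choice of $m_0$, the stalks of $\cA'$ vanish outside the points $b_i$ of $\cZ'_{m'}$. Each of these points is the classifying stack of an algebraic group over $k$. A sheaf on its base change to $K$ is a representation of the component group, so it is defined over $k$. The claim follows from (a).

Suppose now that $\delta\neq0$ on $\cZ_{m,K}$, and take $c$ minimal in (b). Let $\cA$ be a constructible sheaf on $\cZ_{m,K}$. Stratify this stack so that over each stratum $\cA$ is lisse and the constant sheaf on $P$ is ULA \cite[2.13]{De}.

On a stratum, the stalks of $\pi_!\pi^!\cA$ compute the homology of the fibres of $\pi$ with coefficients in $\cA$. These fibres are non-empty. So the cone of $\pi_!\pi^!\cA\to\cA$ lies in $D^{\le-1}$. Extend by zero and apply the claim: we get $\delta(\cA)\in D^{\le c-1}$. This holds for all sheaves $\cA$, which contradicts the minimality of $c$. Hence $\delta=0$.
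\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}, (1) and (2)]
Every specialization is induced by an a.i.c.\ valuation ring, so (1) follows from Theorem \ref{t:val} and (U1). Verdier duality preserves local complexes and commutes with $\Psi_V$, so (2) is dual to Theorem \ref{t:val}.
\end{proof}

\subsection{Direct images on the base}
Let $\delta_g(\cF)$ be the cone of $\pp_!g_*\cF\to g_*\pp_!\cF$. By smooth base change, $g_*$ preserves local complexes. For composable morphisms there is a triangle
\begin{equation}\label{e:triangle}
\delta_g(f_*\cF)\to\delta_{gf}(\cF)\to g_*\delta_f(\cF).
\end{equation}

\begin{lem}\label{l:snc}
Let $Z$ be a smooth $k$-variety with a morphism to $X^I$. Let $j:Z^\circ\to Z$ be the complement of a strict normal crossings divisor, and let $\cF=\cR^*\cK$ be a local complex over $Z^\circ$. Suppose that, on an atlas, $\cK/\varpi$ extends to a ULA complex over $Z$. Then $\delta_j(\cF)=0$.
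\end{lem}
\begin{proof}
Let $B_0$ be the strict henselization of $Z$ at a geometric point $s$. Let $B$ be its Kummer tower along the divisor, with group $\Gamma\simeq\mathbb Z_\ell^r$. Write $B_0^\circ$ and $B^\circ$ for the preimages of $Z^\circ$ in their spectra.

By (U3), $\widetilde\cF=j_*\cF$ is ULA over $B$. Put $G_\cU=R\Gamma_c(\cU_s,\widetilde\cF)$. The stalk of $\can$ at $s$ is obtained by applying $R\Gamma(\Gamma,-)$ to
\begin{equation}\label{e:tower}
G_\cU\longrightarrow R\Gamma(B^\circ,\pp_{\cU!}\cF).
\end{equation}
This functor is computed by a finite Koszul complex. So it is enough to show that \eqref{e:tower} is an isomorphism in the colimit.

The $\Gamma$-module $H^n(G_\cU)$ defines a lisse sheaf on $B_0^\circ$, with a specialization map to $R^n\pp_{\cU!}\cF$. By Corollary \ref{c:main}(1), these maps are bijective on the colimits of stalks. As $B_0^\circ$ is noetherian, they form an isomorphism of ind-objects. Finally, the lisse sheaves become constant on $B^\circ$, and $R\Gamma(B^\circ,\Lambda)=\Lambda$.
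\end{proof}

\begin{proof}[Proof of Theorem \ref{t:push}]
We argue by induction on $\dim T'$. By the induction hypothesis, $\delta_g$ kills local complexes supported over a closed subset of smaller dimension. So $\delta_g(\cF)$ depends only on the restriction of $\cF$ to a dense open of $T'$. By \eqref{e:triangle} and Nagata compactification, we may assume that $g$ is an open immersion of integral schemes.

Write $\cF=\cR^*\cK$; after a shift, $\cK\in D^{\le0}$. Lemma \ref{l:model}(2) and de Jong's theorem \cite[Theorem 4.1]{dJ} give an alteration $Z\to T$ and a dense open of $T'$, with preimage $Z^\circ$, to which Lemma \ref{l:snc} applies.

Let $f:Z^\circ\to T'$ be the projection. As $Z\to T$ is proper, $\delta_{gf}(f^*\cF)=0$. Restricting to $T'$ gives $\delta_f(f^*\cF)=0$. Hence $\delta_g(f_*f^*\cF)=0$ by \eqref{e:triangle}.

Over a dense open of $T'$, the map $f$ is finite \'etale up to a universal homeomorphism. There $f_*f^*\cF=\cF\otimes f_*\Lambda$, and there is a surjection $f_*\Lambda\to\Lambda$. Let $\mathcal N$ be its kernel, extended by zero. Then
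$$\delta_g(\cF)\simeq\delta_g(\cF\otimes\mathcal N)[1].$$
The complex $\cK\otimes\mathcal N$ again lies in $D^{\le0}$, on the same stack, so we can iterate. Since $\delta_g$ is uniformly bounded above on such complexes, $\delta_g(\cF)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}, (3) and (4)]
The morphisms $t\to T_{(s)}$ and $T_{(t)}\to T_{(s)}$ are filtered limits of morphisms of affine schemes of finite type over $k$, of bounded dimension. For finite $\Lambda$, a local complex descends to a finite stage, and all the functors commute with the passage to the limit. This gives (3).

For (4), fix a geometric point above $x\in X$. Let $M_\cU$ be the stalk there of the cone of $\pp_{\cU!}\Psi_f\cF\to\Psi_f\pp_{\cU!}\cF$. Fix $n$ and $\cU_0$.

An open subgroup $I'$ of the inertia group acts on $H^n(M_{\cU_0})$ through its quotient $\mathbb Z_\ell(1)$. By Cayley--Hamilton, this module is a quotient of a representation $\rho$ of $\mathbb Z_\ell(1)$ on a finite free $\Lambda$-module. By Kummer theory, $\rho$ defines a lisse sheaf on a punctured neighbourhood of a point in a finite cover of $X$.

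Theorem \ref{t:push}, applied to $\cF\otimes\rho^\vee$ on this cover, gives $\varinjlim R\Gamma(I',M_\cU\otimes\rho^\vee)=0$. Since $I'$ has $\ell$-cohomological dimension one, it follows that $\varinjlim\mathrm{Hom}_{I'}(\rho,H^n(M_\cU))=0$. So $H^n(M_{\cU_0})$ dies in the colimit. Finally $\Psi_f\cF$ is again local, so we can iterate.
\end{proof}

\section{Failure of fusion for nearby cycles}\label{s:counter}

We prove Theorem \ref{t:counter}. The idea is that nearby cycles for one leg lower the level of a certain summand of $\cL_{4x}$, while nearby cycles along the diagonal do not.

We may enlarge $\Lambda$ so that there is a non-trivial character $\psi:\Fq\to\Lambda^\times$. For $n\geq4$, the sheaf $\cL_{4x}$ is a direct summand of $\cL_{nx}$, so we may take $n=4$.

Let $z$ be a uniformizer at $x$. Let $\mathfrak v$ be the vector group of $2\times2$ matrices modulo $z^2$. Let $\langle\xi,v\rangle$ be the coefficient of $z$ in $\mathrm{tr}(\xi v)$; this pairing identifies $\mathfrak v$ with its dual. Put $\xi_0=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Consider the character
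$$\chi(1+z^2v)=\psi(\langle\xi_0,v\rangle)$$
of the subgroup $1+z^2\mathfrak v(\Fq)$ of $\GL_2(\Fq[z]/z^4)$. Let $\cL_\chi$ be the $\chi$-isotypic summand of $\cL_{4x}$, and put $\cF_\chi=\cS_W\otimes\cL_\chi$.

\subsection{One leg lowers the level}

\begin{lem}\label{l:lower}
On restricted shtukas with one leg, $\Psi(\cS_\St\otimes\cL_\chi)$ is a pullback from level $3x$.
\end{lem}
\begin{proof}
Let $Y_m\to X$ classify a leg, an inclusion $\cO^2\subset\cE$ of colength one at this leg, and a basis of $\cE$ modulo $z^m$. It is a smooth atlas of $\ShtR^{mx}$, and $\cS_\St$ is constant on it up to a shift. The inclusion has a matrix $g$ modulo $z^m$.

Above $x$, the determinant of $g$ is $z$ times a unit. Away from $x$, the matrix $g$ is invertible, and level structures are the solutions of $g=h\,\tau(h)^{-1}$.

The map $Y_4\to Y_2$ is a torsor under $\mathfrak v$, acting by $g\mapsto(1+z^2v)g$. We trivialize it locally on $Y_2$ and take the Fourier transform along $\mathfrak v$. This commutes with $\Psi$, because the transforms with and without supports agree \cite{KL}.

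Consider a fibre of $Y_4\to Y_2$ away from $x$, through a point $g=h\tau(h)^{-1}$. Replacing $h$ by $h(1+z^2u)$ replaces $g$ by $(1+z^2v)g$, where $v=h(u-\tau u)h^{-1}$. So on this fibre $\cL_\chi$ is a sum of Artin--Schreier sheaves, attached to the linear forms $\pm\langle h\xi_0h^{-1},v\rangle$. Its Fourier transform is therefore supported on the locus
\begin{equation}\label{e:support}
\mathrm{tr}\,\xi=\det\xi=0,\qquad\xi g=g\,\tau(\xi)\qquad(\bmod\ z^2).
\end{equation}
These conditions are closed in $\mathfrak v\times Y_2$. So they also hold on the support of the Fourier transform of the nearby cycles.

Take a geometric point above $x$ satisfying \eqref{e:support}, and suppose $\xi\not\equiv0\bmod z$. Then $\xi$ and $\tau(\xi)$ have cyclic vectors and characteristic polynomial $T^2$. So both are conjugate to $\xi_0$ modulo $z^2$. Up to invertible factors on both sides, $g$ then commutes with $\xi_0$, so it has the form $a+b\xi_0$. Hence $\det g$ is a unit times $a^2$ modulo $z^2$. This is impossible, since $\det g$ is a unit times $z$.

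So the support lies in $\{\xi\equiv0\bmod z\}$, which is the annihilator of $z\mathfrak v$. This means that the nearby cycles are a pullback from $Y_3$. The map $\ShtR^{4x}\to\ShtR^{3x}$ is an affine bundle, and its pullback to $Y_3$ is $Y_4$ up to a universal homeomorphism. The lemma follows.
\end{proof}

\subsection{End of the proof}
By Lemma \ref{l:lower}, \eqref{e:prod} and smooth base change, $\Psi_1\Psi_2\cF_\chi$ is a pullback from level $3x$.

Let $o$ be the restricted shtuka above $(x,x)$ with trivial modification. The component group of its automorphism group is $\GL_2(\Fq[z]/z^4)$. By the above, the subgroup of matrices congruent to $1$ modulo $z^3$ acts trivially on the stalk cohomology of $\Psi_1\Psi_2\cF_\chi$ at $o$.

Since $\ell\ne2$, the trivial representation is a summand of $\St^*\otimes\St$. So the stalk of $\Psi\Delta^*\cF_\chi$ at $o$ has as a summand the $\chi$-isotypic part of the regular representation. The same subgroup acts non-trivially on it, because $\xi_0\not\equiv0\bmod z$. The two complexes are therefore not isomorphic on any neighbourhood of $o$.

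Suppose that $\cF$ were $\Psi$-good over $X^2$. Then $\cF_\chi$ would be $\Psi$-good on the image of $\cR$, which is open and contains $o$. Take a.i.c.\ valuation rings $V',V''$ of rank two, attached to the flags $(x,x)\in X\times x$ and $(x,x)\in\Delta$. After a Galois conjugation, they induce the same specialization $t\to(x,x)$ from a geometric generic point of $X^2$. Compatibility with base change would give, near $o$,
$$\Psi_1\Psi_2\cF_\chi=\Psi_{V'}\cF_\chi\simeq\Psi_{t\to(x,x)}\cF_\chi\simeq\Psi_{V''}\cF_\chi=\Psi\Delta^*\cF_\chi .$$
The last equality holds because $\cF_\chi$ is ULA at the generic point of $\Delta$. This contradiction proves Theorem \ref{t:counter}. \qed

\begin{rem}
The argument says nothing about the levels $2x$ and $3x$.
\end{rem}

\appendix
\section{Universally locally acyclic extensions}

We consider complexes on a separated scheme of finite presentation over a base, and on its base changes. For a stack, the statements are applied to an atlas. We use three known facts.

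\begin{itemize}
\item[(U1)] Over an a.i.c.\ valuation ring, restriction to the generic fibre is an equivalence from ULA complexes to constructible complexes, with inverse $j_*$. The functor $j_*$ commutes with extensions of such rings, with duality and with exterior products \cite[Theorem 1.7]{HS}.
\item[(U2)] For finite $\Lambda$, the categories of constructible and of ULA complexes take filtered limits of affine bases to colimits \cite[Proposition 1.8 and \S2]{HS}. A $\varpi$-complete complex is constructible and ULA if and only if its reduction modulo $\varpi$ is.
\item[(U3)] Let $j:T'\to T$ satisfy $j_*k_E=k_E$. If $\cK$ is ULA over $T$, then $\cK=j_*j^*\cK$ \cite[Appendice, 2.10]{De}. Consequently, if $\cK$ is a complex over $T'$ and $\cK/\varpi$ has a ULA extension over $T$, then $j_*\cK$ is ULA.
\end{itemize}

We use (U3) in two cases. In the first, $T'$ is the generic point of an a.i.c.\ scheme $T$. In the second, $B_0$ is a strict henselization of a smooth variety, and $u_1,\dots,u_r$ is part of a regular system of parameters. Then $T$ is the spectrum of the \emph{Kummer tower}
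$$B=B_0[u_1^{1/\ell^\infty},\dots,u_r^{1/\ell^\infty}],$$
and $T'$ is the open where $u_1\cdots u_r\neq0$. In this case $j_*k_E=k_E$ by purity.

\begin{lem}\label{l:model}
Let $T$ be an integral variety over an algebraically closed field $C$. Let $K$ be an algebraic closure of its function field, and $\cK$ a constructible complex over $K$.
\begin{enumerate}
\item Let $V\subset K$ be a valuation ring with a centre on $T$. Then $\cK/\varpi$ comes from a ULA complex over a finitely generated subalgebra $A\subset V$ with $\Spec A\to T$. Moreover $j_*\cK$ is ULA over every normal ring containing $A$ with fraction field $K$.
\item There is an alteration $T_1\to T$, with function field in $K$, such that $\cK/\varpi$ comes from a ULA complex over $T_1$. Moreover $j_*\cK$ is ULA over the normalization of $T_1$ in $K$.
\item In (1), suppose that $t_1,\dots,t_r$ is a transcendence basis of $K/C$ with $0<v(t_1)\ll\dots\ll v(t_r)$. Let $B_m$ be the integral closure in $K$ of $C[t_1,t_2/t_1^m,\dots,t_r/t_{r-1}^m]$, localized at the centre of $V$. Then $j_*\cK$ is ULA over $B_m$ for large $m$.
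\end{enumerate}
\end{lem}
\begin{proof}
Statement (1) follows from (U1), (U2) and (U3).

For (2), the space of valuation rings with a centre on $T$ is quasi-compact. So there are finitely many algebras $A_i$ as in (1) such that each of these rings contains one of them. Compactify each $\Spec A_i$ over $T$, and let $T_1$ be the closure of the image of $\Spec K$ in the fibre product. Every point of $T_1$ is the centre of a valuation, so it maps into some $\Spec A_i$. Hence $j_*\cK$ is ULA over the normalization of $T_1$ in $K$. By (U2), its reduction descends to a finite cover of $T_1$.

For (3), every non-zero polynomial in the $t_i$ is a monomial times a unit of $B_m$ for large $m$. Every Laurent monomial of positive value lies in some $B_m$. So $V$ is the increasing union of the $B_m$, and one of them contains $A$.
\end{proof}

\begin{lem}\label{l:chart}
Let $\cK$ be a constructible complex over $U^3$, with the notation of section \ref{s:one}. There is a strict henselization $B_0$ of a smooth threefold at a closed point, with parameters $u_1,u_2,u_3$ and a map $\Spec B_0\to X_C^3$ centred at $(x,x,x)$, such that:
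\begin{enumerate}
\item each $t_i$ is a unit times $\prod_{j\le i}u_j^{n_{ij}}$, with all $n_{ij}>0$;
\item $j_*\cK$ is ULA over the Kummer tower of $B_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $V$ be a valuation ring of an algebraic closure of the function field of $X_C^3$, centred at $(x,x,x)$, with $0<v(t_1)\ll v(t_2)\ll v(t_3)$. Take $A\subset V$ as in Lemma \ref{l:model}(1), containing the $t_i$. The ring $V[1/t_3]$ is a field. So by (U2) we can enlarge $A$ until the ULA complex agrees with $\cK/\varpi$ over $A[1/t_3]$.

By \cite[Theorem 4.1]{dJ}, there is a smooth alteration of $\Spec A$ on which $t_1t_2t_3=0$ is supported on a strict normal crossings divisor. The centre of $V$ on it is a closed point. At this point the $t_i$ are units times monomials in three parameters. The values of these parameters are thus linearly independent, and they generate a lexicographically ordered copy of $\mathbb Z^3$.

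Choose a basis $0<\lambda_1\ll\lambda_2\ll\lambda_3$ of this group. Replace $\lambda_2$ by $\lambda_2-m\lambda_1$, and then $\lambda_3$ by $\lambda_3-m\lambda_2$, with $m$ large. The values of the three parameters now have non-negative coordinates. Moreover $v(t_i)$ is a combination of $\lambda_1,\dots,\lambda_i$ with positive coefficients.

Let $u_j$ be the Laurent monomial in the parameters which has value $\lambda_j$. Adjoining the $u_j$ gives a smooth chart on which $V$ is centred at the origin. Its strict henselization satisfies (1). It satisfies (2) by (U3).
\end{proof}

\end{document}
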